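\documentclass{amsart}

\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\di{\,{\rm{d}}}
\newcommand\dm{\,{\rm{d}}\mu}
\newcommand\nep{{\rm{e}}}
\newcommand\ep{\varepsilon}
\newcommand\cH{\mathcal H}
\newcommand\cP{\mathcal P}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cM{\mathcal M}
\newcommand\cR{\mathcal R}
\newcommand\HF{H^1_{\mathcal F}}
\newcommand\HR{H^1_{\rm{Riesz}}}
\newcommand\HM{H^1_{\rm{max}}}

\begin{document}

\title[Hardy spaces, Riesz transforms and doubling]{Hardy spaces, Riesz transforms\\ and the necessity of doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

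\begin{abstract}
Let $M$ be a weighted complete Riemannian manifold, a connected Lie group with a sub-Laplacian, or a weighted graph. Consider an atomic Hardy space on $M$ built from any family of sets whose maximal operator is bounded on some $L^q$, $q<\infty$. We prove that if the Riesz transform or the Poisson maximal function characterizes this space, then the heat kernel satisfies the doubling condition $h_t(x,x)\le C\,h_{2t}(x,x)$. No assumption is made on curvature or volume. If $M$ is a Lie group or a finitely generated group, it follows that $M$ has polynomial growth. Thus on a group of exponential or intermediate growth, no such family of sets leads to a Fefferman--Stein theorem. The proof is based on a differential inequality for the entropy of the Poisson semigroup.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $M$ be a space of one of the following three types, with a distance $d$, a measure $\mu$ and a gradient $\nabla$.
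\begin{itemize}
\item[(a)] $M$ is a connected, complete Riemannian manifold, and $\mu$ has a smooth positive density.
\item[(b)] $M$ is a connected Lie group and $\mu$ a right Haar measure. The gradient is $\nabla=(X_1,\dots,X_n)$, where the $X_j$ are left-invariant vector fields generating the Lie algebra, and $d$ is their Carnot--Carath\'eodory distance.
\item[(c)] $M$ is the vertex set of a connected, locally finite graph with edge weights $c_{xy}=c_{yx}>0$. Here $d$ is the graph distance and $\mu(\{x\})=\sum_y c_{xy}$. The gradient of $u$ is the function $u(x)-u(y)$ on the edges, oriented in any way, and its norms are taken with respect to the weights $c_{xy}$.
\end{itemize}
We write $L^p$ and $\|\cdot\|_p$ for $L^p(\mu)$ and its norm, and $V(x,r)$ for the measure of the closed ball $B(x,r)$. A test function is a function with compact support, required to be smooth in cases (a) and (b). A \emph{test density} is a nonnegative test function with integral $1$.

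The Laplacian $\Delta\ge 0$ is the selfadjoint operator given by the closure of the form $\cE(u,u)=\|\nabla u\|_2^2$, defined first on test functions. In case (b) it is $-\sum X_j^2$. The heat and Poisson semigroups
$$
\cH_t=\nep^{-t\Delta}\qquad{\rm{and}}\qquad \cP_t=\nep^{-t\Delta^{1/2}}
$$
consist of positive contractions on each $L^p$. The kernel $h_t(x,y)$ of $\cH_t$ with respect to $\mu$ is symmetric, continuous and strictly positive. The Riesz transform $\cR=\nabla\Delta^{-1/2}$, taken to be $0$ on the kernel of $\Delta$, is bounded on $L^2$.

These operators define two Hardy spaces. The first is
$$
\HM=\Big\{f\in L^1:\ \|f\|_{\HM}=\big\|\sup_{t>0}|\cP_tf|\,\big\|_1<\infty\Big\}.
$$
The second, $\HR$, is the space of integrable functions with integrable Riesz transform. More precisely, $f\in\HR$ if $f$ is the limit in $L^1$ of functions $f_k\in L^1\cap L^2$ such that $\cR f_k$ converges in $L^1$, and
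$$
\|f\|_{\HR}=\|f\|_1+\inf\,\lim_k\|\cR f_k\|_1,
$$
with the infimum taken over all such sequences. When $\cR$ is of weak type $(1,1)$, which holds on every complete Riemannian manifold \cite{CJLL}, one may instead use the space $\{f\in L^1:\cR f\in L^1\}$. It contains $\HR$, so our results apply to it as well. If $\mu(M)<\infty$, the constants are in the kernel of $\Delta$, and we then keep in $\HM$ and $\HR$ only the functions with integral $0$.

In $\RR^n$ both spaces coincide with the atomic Hardy space defined by means of balls; see \cite{FS, CW}. We refer to this as the Fefferman--Stein theorem. When $\mu$ is not doubling, one usually replaces the balls by other sets. We allow any family of the following kind.

\begin{definition}\label{family}
A family $\cF$ of subsets of $M$ of finite, positive measure has the \emph{maximal property} if there exist $q\in(1,\infty)$ and $K\ge1$ such that for each countable subfamily $\mathcal Q\subset\cF$ the operator
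$$
\cM_{\mathcal Q}\,g=\sup_{Q\in\mathcal Q}\ \frac{\chi_Q}{\mu(Q)}\int_Q|g|\dm
$$
is bounded on $L^q$, with norm at most $K$.
\end{definition}

The sets need not be related to $d$ or $\Delta$, and no invariance is required. Examples are the balls of a space of homogeneous type, the local balls used in \cite{CMM, MM}, any dyadic system, and any finite union of families with the maximal property. Another example is the family of Calder\'on--Zygmund sets of Hebisch and Steger \cite{HS} in an $ax+b$ group, whose maximal operator is of weak type $(1,1)$; see \cite{GS, V1}.

\begin{definition}
Fix $p\in(1,\infty]$. An atom is a function $A$ which vanishes outside some $Q\in\cF$ and satisfies $\|A\|_p\le\mu(Q)^{-1+1/p}$ and $\int A\dm=0$. We denote by $\HF$ the space of sums $f=\sum_j\lambda_jA_j$ with atoms $A_j$ and summable coefficients $\lambda_j$, normed by the infimum of $\sum_j|\lambda_j|$.
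\end{definition}

Consider the group $\RR^2\rtimes\RR^+$, and let $\cF$ consist of the Calder\'on--Zygmund sets. Sj\"ogren and Vallarino proved that $\HF\subset\HR$ in \cite{SV1}, and that the inclusion is strict in \cite{SV3}. The corresponding results for the heat and Poisson maximal functions are in \cite{SV2} and \cite{V2}. One may ask whether a better family of sets would restore the Fefferman--Stein theorem, on this group or on some other nondoubling group, and more generally what the Fefferman--Stein theorem demands of the underlying space.

Our first result says that it demands a doubling condition, whatever the family. The entropy of a probability density $u$ is
$$
S(u)=-\int u\log u\dm .
$$

\begin{theorem}\label{t:general}
Let $M$ be of type {\rm(a)}, {\rm(b)} or {\rm(c)}, and let $\cF$ have the maximal property. Assume that
\begin{equation}\label{inclusion}
\HR\subset\HF\qquad{\rm{or}}\qquad \HM\subset\HF .
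\end{equation}
Then there exist constants $D$ and $C$ with the following properties.
\begin{itemize}
\item[(i)] For each test density $v$ and each $t>0$, the function $\cP_tv$ is a probability density of finite entropy, and
$$
S(\cP_Tv)-S(\cP_tv)\le D\,\log\frac Tt\,,\qquad 0<t<T.
$$
\item[(ii)] $h_t(x,x)\le C\,h_{2t}(x,x)$ for all $x\in M$ and $t>0$.
\item[(iii)] $h_t(x,x)\ge C^{-1}\,V(x,\sqrt t)^{-1}$ for all $x\in M$ and $t>0$.
\end{itemize}
\end{theorem}

In $\RR^n$ the best constant in (i) is $D=n$, so (i) is a bound on the dimension of $M$, uniform in position and scale. Property (ii) is the doubling condition for $1/h_{r^2}(x,x)$, the volume at scale $r$ as measured by the heat flow. If one also has an upper estimate
\begin{equation}\label{due}
h_t(x,x)\le \frac{C'}{V(x,c\sqrt t)}\,,\qquad x\in M,\quad t>0,
\end{equation}
then (ii) and (iii) show at once that the measure $\mu$ is doubling. On a Riemannian manifold, (ii) and Grigor'yan's theorem \cite[Theorem 1.1]{Gr} also give the Gaussian estimate
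$$
h_t(x,y)\le C''\sqrt{h_t(x,x)\,h_t(y,y)}\;\nep^{-d(x,y)^2/5t}.
$$
Thus doubling and Gaussian estimates, the usual hypotheses in the theory of Hardy spaces, are in this intrinsic form consequences of the Fefferman--Stein theorem.

For groups there is no need to assume \eqref{due}.

\begin{theorem}\label{t:groups}
Let $M$ be a connected Lie group as in {\rm(b)}, or a Cayley graph of a finitely generated group with unit weights. If \eqref{inclusion} holds for some family $\cF$ with the maximal property, then the Haar measure is doubling. In particular the group has polynomial growth, and in the finitely generated case it is virtually nilpotent.
\end{theorem}

The negative result of \cite{SV3} is therefore a feature of the growth alone. It holds for every group of exponential or intermediate growth, amenable or not, for every sub-Laplacian or generating set, and for every family with the maximal property.

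Both theorems give necessary conditions only. For the Poisson maximal function on noncompact Lie groups, the converse of Theorem \ref{t:groups} is known: under polynomial growth, $\HM$ is the atomic space defined by balls, see \cite{GLY, DKKP} and the heat kernel estimates in \cite{VSC}. For the Riesz transform, the converse holds on stratified groups \cite{CG}; we do not study it for other groups of polynomial growth. Some condition on $\cF$ is needed in our theorems. Indeed, if $\cF$ consists of all subsets of finite, positive measure of a manifold, then $\HF$ contains every integrable function with integral $0$.

\bigskip

Failures of the Fefferman--Stein theorem have been found in several nondoubling settings, in general by means of kernel estimates adapted to the space and the atoms at hand. Besides the papers on $\RR^2\rtimes\RR^+$ quoted above, we mention Santagati \cite{Sa} for homogeneous trees with the canonical flow, Celotto and Meda \cite{CeMe} for homogeneous trees with the combinatorial Laplacian, and Mauceri, Meda and Sj\"ogren \cite{MMS} for the Gauss measure. On manifolds with bounded geometry and a spectral gap, $\HR$ was identified in \cite{MMV, MMVV} and shown to have no atomic decomposition. Recent endpoint results for Riesz transforms on atomic spaces of exponential growth can be found in \cite{BL, L}. We know of no earlier result which derives a doubling condition from a Riesz transform characterization, or which covers groups of intermediate growth.

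Our proof uses no pointwise kernel estimates. Let $\eta(t)$ be the derivative of $S(\cP_tv)$, and set $f_t=\Delta^{1/2}\cP_tv$. We shall see that the norm of $f_t$ in $\HF$ controls $\eta$, up to an error $O(1/t)$, whereas its norm in $\HR$ is at most $\sqrt{-2\eta'}$. An inclusion of the spaces then gives a Riccati inequality for $\eta$, and this forces $\eta(t)\le D/t$.

Several of the ingredients are classical. The connection between $H^1$ and $\int f\log|f|$ goes back to Stein \cite{St}, Davis \cite{Da} and Kalton \cite{K}. We obtain the version needed here from the iteration of Rubio de Francia \cite{RdF} and the fact that the logarithm of an $A_1$ weight is in BMO, cf.\ \cite{CR}. A Riccati inequality for the entropy of the Euclidean heat flow appears in Costa \cite{Co}, and entropy conditions for polynomial growth are studied by Blachar \cite{B}. Functions of the form $\Delta^{1/2}v$ are also used in \cite{MMVV}. To pass from (i) to (ii) we use dyadic truncations as in \cite{BCLS}, and for unimodular groups the averaging argument of Coulhon and Saloff-Coste \cite{CS}.

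\bigskip

Section \ref{prelim} collects some formulas for the Poisson semigroup and proves a logarithmic inequality in $\HF$. Theorems \ref{t:general} and \ref{t:groups} are proved in Sections \ref{general} and \ref{groups}, respectively, and Section \ref{groups} ends with some further applications.

\bigskip

The notation $X\lesssim Y$ stands for $X\le CY$, and $X\sim Y$ for $X\lesssim Y\lesssim X$. Unless otherwise stated, the constants may depend on $M$, $\cF$ and $p$, but not on the functions, points or times involved.

\section{The Poisson semigroup and a logarithmic inequality}\label{prelim}

The subordination formula reads
\begin{equation}\label{subord}
\cP_t=\int_0^\infty m_t(s)\,\cH_s\di s,\qquad m_t(s)=\frac{t}{2\sqrt\pi}\,s^{-3/2}\,\nep^{-t^2/4s}.
\end{equation}
Let $v$ be a test density, and set
$$
u_t=\cP_tv\qquad{\rm{and}}\qquad f_t=\Delta^{1/2}u_t=-\partial_tu_t,\qquad t\ge0 .
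$$
Then $\cR f_t=\nabla u_t$, and $0<u_t\le\|v\|_\infty$ for $t>0$. Since $\partial_tm_t\le m_t/t$, we have
\begin{equation}\label{onesided}
f_t\ge-\frac{u_t}{t}\,,\qquad t>0.
\end{equation}
Moreover, $\sup_{\tau\ge t}|\partial_\tau m_\tau(s)|\lesssim s^{-3/2}\,\nep^{-t^2/8s}$, and integration in $s$ gives
\begin{equation}\label{maxnorm}
\|f_t\|_1\le\|f_t\|_{\HM}\lesssim\frac1t\,,\qquad t>0.
\end{equation}

For $t=0$ we use the formula
\begin{equation}\label{sqrt}
f_0=\frac1{2\sqrt\pi}\int_0^\infty(v-\cH_sv)\,s^{-3/2}\di s .
\end{equation}
The integral converges in $L^1\cap L^\infty$, because $\|v-\cH_sv\|_r\le\min(2\|v\|_r,\,s\|\Delta v\|_r)$ for $1\le r\le\infty$. As $\cR f_0=\nabla v$ is integrable, $f_0\in\HR$. Further,
$$
\sup_{t\le1}|\cP_tf_0|\le|f_0|+\int_0^1\cP_\tau|\Delta v|\di\tau ,
$$
and together with \eqref{maxnorm} for $t=1$ this shows that
\begin{equation}\label{f0}
f_0\in\HR\cap\HM .
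\end{equation}
A comparison of \eqref{subord} and \eqref{sqrt} yields
\begin{equation}\label{tail}
0<u_t\le-t\,f_0\qquad{\rm{outside~the~support~of~}}v .
\end{equation}

\smallskip

The entropy of $u_t$ may be infinite, so we regularize it. For $\ep>0$ and $a\ge0$, let
$$
\psi_\ep(a)=\log\Big(1+\frac a\ep\Big),\qquad \Psi_\ep(a)=\int_0^a\psi_\ep=(a+\ep)\,\psi_\ep(a)-a .
$$
Since $\psi_\ep$ is concave and vanishes at $0$, the quotient $\Psi_\ep(a)/a^2$ is decreasing. It follows that
\begin{equation}\label{Psi}
\Psi_\ep(a)\le\frac{a^2}{2\ep}\quad{\rm{for~}}a\ge0,\qquad\quad \Psi_\ep(a)\ge\Big(\log\frac1\ep-1\Big)\,a^2\quad{\rm{for~}}0\le a\le1 .
\end{equation}

Let $u>0$ be integrable and in the domain of $\cE$. Then $\psi_\ep(u)$ is also in the domain of $\cE$, and we set $I_\ep(u)=\cE(u,\psi_\ep(u))$. In cases (a) and (b), this equals $\int|\nabla u|^2(u+\ep)^{-1}\dm$. In case (c),
$$
I_\ep(u)=\sum c_{xy}\,(u(x)-u(y))\log\frac{u(x)+\ep}{u(y)+\ep}\ \ge\ \sum c_{xy}\,\frac{2\,(u(x)-u(y))^2}{u(x)+u(y)+2\ep}\,,
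$$
with sums over the edges. In all three cases $I_\ep(u)$ increases to a limit $I(u)\le\infty$ as $\ep$ decreases to $0$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{fisher}
\|\nabla u\|_1^2\le\|u\|_1\,I(u).
\end{equation}

\smallskip

The maximal property will be used only in the next lemma. We let $p'$ be the exponent conjugate to $p$ and write $\kappa=q\,p'\,(2K)^{1/p'}$.

\begin{lemma}\label{l:log}
Let $\cF$ have the maximal property. Assume that $f\in\HF$ is real-valued and that $f\ge-\theta F$, where $\theta>0$ and $0\le F\in L^1\cap L^\infty$. Then for every $\ep>0$
$$
\int f\,\psi_\ep(F)\dm\le\kappa\,\|f\|_{\HF}+q\,\theta\,\|F\|_1 .
$$
\end{lemma}

\begin{proof}
Take an atomic decomposition $f=\sum_j\lambda_jA_j$, where $A_j$ is associated with $Q_j\in\cF$, and let $\cM$ be the maximal operator of the family $\{Q_j\}$. The function
$$
W=\sum_{k=0}^\infty(2K)^{-k}\,\cM^k\big(F^{1/q}\big)
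$$
is bounded and satisfies
$$
W^q\ge F,\qquad \int W^q\dm\le2^q\,\|F\|_1,\qquad \cM W\le2K\,W .
$$
Set $b=\psi_\ep(W^q)$, also a bounded function.

Let $w_j$ be the essential infimum of $W$ in $Q_j$. The mean of $W$ in $Q_j$ is at most $2Kw_j$. If $w_j=0$, then $b$ vanishes a.e.\ in $Q_j$. Otherwise, we have a.e.\ in $Q_j$
$$
0\le b-\psi_\ep(w_j^q)\le q\,\log\frac W{w_j}\le q\,p'\,\Big(\frac W{w_j}\Big)^{1/p'}.
$$
In both cases the norm of $b-\psi_\ep(w_j^q)$ in $L^{p'}(Q_j)$ is at most $\kappa\,\mu(Q_j)^{1/p'}$. The cancellation of $A_j$ and H\"older's inequality now give $|\int A_j\,b\dm|\le\kappa$, so that
\begin{equation}\label{pairing}
\int f\,b\dm\le\kappa\sum_j|\lambda_j| .
\end{equation}

It remains to replace $b$ by $\psi_\ep(F)$. The difference $b-\psi_\ep(F)$ is nonnegative, and it is at most $\log(W^q/F)$ where $F>0$. By the lower bound for $f$ and Jensen's inequality,
$$
-\int f\,\big(b-\psi_\ep(F)\big)\dm\le\theta\int_{F>0}F\,\log\frac{W^q}F\dm\le\theta\,\|F\|_1\log2^q .
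$$
We add this to \eqref{pairing} and take the infimum over all decompositions of $f$.
\end{proof}

\section{Proof of Theorem \ref{t:general}}\label{general}

We fix a test density $v$ and keep the notation $u_t$, $f_t$ from Section \ref{prelim}. Part (i) is proved in Steps 1--3, part (ii) in Steps 4 and 5, and part (iii) in Step 6.

\bigskip

\noindent{\bf{Step 1.}} We show that $u_t$ is a probability density of finite entropy. In this step the bounds may depend on $v$ and $t$.

By \eqref{inclusion} and \eqref{f0}, the function $f_0$ is in $\HF$, and so it has integral $0$. Since $\int(v-\cH_sv)\dm\ge0$ for all $s$, formula \eqref{sqrt} shows that $\int\cH_sv\dm=1$ for a.a.\ $s$. Hence $\int u_t\dm=1$. As $v$ is arbitrary, we also get $\cP_t1=1$.

Lemma \ref{l:log} with $F=|f_0|$ and $\theta=1$ implies that
$$
\int f_0\,\log(\ep+|f_0|)\dm=\int f_0\,\psi_\ep(|f_0|)\dm
$$
is bounded above, uniformly in $\ep\in(0,1)$. The support $Z$ of $v$ has finite measure and $f_0$ is bounded, so the integral over $Z$ of $f_0\log(\ep+|f_0|)$ is uniformly bounded. Outside $Z$ we have $f_0<0$, and therefore
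$$
\sup_{0<\ep<1}\ \int_{M\setminus Z}|f_0|\,\log\frac1{\ep+|f_0|}\dm<\infty .
$$
By monotone convergence, $f_0\log|f_0|$ is integrable. For $0<a\le a'$ one has
$$
a\log\frac1a=a\log\frac{a'}a+a\log\frac1{a'}\le a'+a'\,|\log a'| .
$$
In view of \eqref{tail}, we can apply this outside $Z$ with $a=u_t$ and $a'=t|f_0|$. Since $u_t$ is bounded and integrable, it follows that $u_t\log u_t\in L^1$.

\bigskip

\noindent{\bf{Step 2.}} We compute two derivatives of the entropy. Let $E_\ep(t)=\int\Psi_\ep(u_t)\dm$. The map $t\mapsto u_t$ is smooth from $(0,\infty)$ into $L^2$, with $\partial_t^2u_t=\Delta u_t$, and $\psi_\ep$ has a bounded, continuous derivative. Hence $E_\ep$ is of class $C^2$, and
$$
-E_\ep'(t)=\int f_t\,\psi_\ep(u_t)\dm,\qquad E_\ep''(t)=\int\frac{f_t^2}{u_t+\ep}\dm+I_\ep(u_t).
$$
Thus $E_\ep$ is convex. It is also bounded, by \eqref{Psi}, so $E_\ep'(t)\to0$ as $t\to\infty$ and $-E'_\ep(t)=\int_t^\infty E_\ep''$. When $\ep$ decreases to $0$, the functions $E_\ep''$ and $-E_\ep'$ increase to
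\begin{equation}\label{Jeta}
J(t)=\int\frac{f_t^2}{u_t}\dm+I(u_t)\qquad{\rm{and}}\qquad\eta(t)=\int_t^\infty J(s)\di s,
\end{equation}
respectively.

Next, observe that
$$
\Psi_\ep(a)+a\log\ep+a=a\log(a+\ep)+\ep\,\psi_\ep(a)\ \longrightarrow\ a\log a,\qquad\ep\to0,
$$
and that $0\le\ep\,\psi_\ep(a)\le a$. Step 1 and dominated convergence then show that $E_\ep(t)+\log\ep+1\to-S(u_t)$. Consequently,
\begin{equation}\label{Seta}
S(u_T)-S(u_t)=\int_t^T\eta(s)\di s,\qquad0<t<T .
\end{equation}
The left-hand side is finite and $\eta$ is decreasing, so $\eta$ is finite in $(0,\infty)$. It is then locally absolutely continuous, with $\eta'=-J$ a.e. Finally, the Cauchy--Schwarz inequality and \eqref{fisher} give
\begin{equation}\label{riesznorm}
\|f_t\|_1^2+\|\nabla u_t\|_1^2\le J(t).
\end{equation}

\bigskip

\noindent{\bf{Step 3.}} We now derive the Riccati inequality. The spaces in \eqref{inclusion} are Banach spaces continuously embedded in $L^1$, so the inclusion is bounded by the closed graph theorem. In the first case of \eqref{inclusion} we use \eqref{riesznorm} and the identity $\cR f_t=\nabla u_t$, and in the second case we use \eqref{maxnorm}. Either way, there is a constant $\Lambda$, independent of $v$ and $t$, such that
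\begin{equation}\label{key}
\|f_t\|_{\HF}\le\Lambda\,\Big(\sqrt{J(t)}+\frac1t\Big)
\end{equation}
whenever $J(t)<\infty$. Because of \eqref{onesided}, Lemma \ref{l:log} applies to $f_t$ with $F=u_t$ and $\theta=1/t$. Letting $\ep\to0$, we obtain for a.a.\ $t$
\begin{equation}\label{riccati}
\eta(t)\le B\,\Big(\sqrt{-\eta'(t)}+\frac1t\Big),\qquad B=\kappa\Lambda+q .
\end{equation}

We claim that
\begin{equation}\label{etabound}
\eta(t)\le\frac Dt\quad{\rm{for~all~}}t>0,\qquad{\rm{where~}}D=4B^2 .
\end{equation}
If not, let $(t_0,t_1)$ be a component of the open set where $\eta(t)>D/t$. In this interval $B/t\le\eta/2$, since $B>1$, and \eqref{riccati} gives $\eta^2\le-D\eta'$ a.e. The function
$$
\frac1{\eta(t)}-\frac tD
$$
is therefore nondecreasing in $(t_0,t_1)$, and it is negative there. But its limit at $t_0$ is $0$ if $t_0>0$, and nonnegative if $t_0=0$. This contradiction proves \eqref{etabound}, and (i) follows from \eqref{Seta}.

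\bigskip

\noindent{\bf{Step 4.}} We convert the entropy estimate into a lower estimate in $L^2$. The aim of this step is the following implication, for $0\le g\in L^2$ and $0<s\le T$:
\begin{equation}\label{reverse}
\|\cP_sg\|_2^2\ge\frac78\,\|g\|_2^2\quad\Longrightarrow\quad\|\cP_Tg\|_2^2\ge\nep^{-9}\Big(\frac sT\Big)^{4D}\,\|g\|_2^2 .
\end{equation}

Since $-E_\ep'(t)\le\eta(t)\le D/t$, we have for all $\ep>0$
\begin{equation}\label{entropyeps}
\int\Psi_\ep(\cP_sw)\dm\le\int\Psi_\ep(\cP_Tw)\dm+D\,\|w\|_1\log\frac Ts
\end{equation}
when $w$ is a test density. The identity $\Psi_\ep(\lambda a)=\lambda\Psi_{\ep/\lambda}(a)$ extends this to all nonnegative test functions. By approximation it then holds for all nonnegative $w\in L^1\cap L^2$, because $\int\Psi_\ep(\cdot)\dm$ is continuous on the nonnegative functions in $L^2$.

Decompose $g$ as the sum of the integrable functions
$$
w_k=\min\big((g-2^k)_+,\,2^k\big),\qquad k\in\mathbb Z .
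$$
We apply \eqref{entropyeps} to $2^{-k}w_k$, which takes values in $[0,1]$, and use \eqref{Psi}. The result is
\begin{equation}\label{level}
\Big(\log\frac1\ep-1\Big)\,\|\cP_sw_k\|_2^2\le\frac1{2\ep}\,\|\cP_Tw_k\|_2^2+D\,2^k\,\|w_k\|_1\log\frac Ts .
\end{equation}
This is to be summed in $k$. At a point where $g=2^j(1+\sigma)$ with $0\le\sigma<1$, one has
\begin{equation}\label{sums}
\sum_kw_k^2=4^j\Big(\frac13+\sigma^2\Big)\ge\frac{g^2}4\,,\qquad\sum_k2^kw_k=4^j\Big(\frac13+\sigma\Big)\le\frac{g^2}2\,.
\end{equation}
By positivity, $\sum_k\|\cP_Tw_k\|_2^2\le\|\cP_Tg\|_2^2$.

For the left-hand side of \eqref{level}, let $p_{2s}$ be the kernel of $\cP_{2s}$. Since $\cP_{2s}1=1$, every $w\in L^2$ satisfies
$$
\|w\|_2^2-\|\cP_sw\|_2^2=\frac12\iint p_{2s}(x,y)\,|w(x)-w(y)|^2\dm(x)\dm(y).
$$
The differences $w_k(x)-w_k(y)$ all have the same sign, and their sum is $g(x)-g(y)$. The sum of their squares is thus at most $|g(x)-g(y)|^2$. Under the hypothesis of \eqref{reverse}, we conclude from \eqref{sums} that
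$$
\sum_k\|\cP_sw_k\|_2^2\ge\frac14\,\|g\|_2^2-\big(\|g\|_2^2-\|\cP_sg\|_2^2\big)\ge\frac18\,\|g\|_2^2 .
$$
For $\ep<1/\nep$, summation in \eqref{level} now gives
$$
\frac18\Big(\log\frac1\ep-1\Big)\|g\|_2^2\le\frac1{2\ep}\,\|\cP_Tg\|_2^2+\frac D2\,\|g\|_2^2\,\log\frac Ts\,.
$$
The choice $\ep=\nep^{-9}(s/T)^{4D}$ yields \eqref{reverse}.

\bigskip

\noindent{\bf{Step 5.}} Let $g\in L^2$ be nonnegative and nonzero, and let $\nu$ be the spectral measure of $\Delta^{1/2}$ associated with $g$. Define
$$
N(t)=\|\cP_tg\|_2^2=\int_{[0,\infty)}\nep^{-2t\lambda}\di\nu(\lambda),\qquad\omega(t)=-\frac{N'(t)}{N(t)}\,,\qquad\beta(t)=t\,\omega(t).
$$
The function $\omega$ is nonnegative and nonincreasing, since $N$ is nonincreasing and logarithmically convex. Dominated convergence shows that $\beta(t)\to0$ as $t\to0$.

Given $t>0$, take $s=t/(1+8\beta(t))$. Then $s\,\omega(t)\le1/8$, and so $N(t+s)\ge\nep^{-1/8}N(t)\ge\frac78N(t)$. We may thus apply \eqref{reverse} to $\cP_tg$ with $T=t$, to get
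$$
\nep^{-9}\,(1+8\beta(t))^{-4D}\le\frac{N(2t)}{N(t)}\le\nep^{-t\,\omega(2t)} .
$$
In other words,
$$
\beta(2t)\le18+8D\log(1+8\beta(t)).
$$
Choose $Y>0$, depending only on $D$, such that $18+8D\log(1+8Y)\le Y$. The inequality $\beta(t)\le Y$ holds for all small $t$ and passes from $t$ to $2t$, so it holds for all $t$. Hence
\begin{equation}\label{Ndoubling}
N(t)\le2^Y\,N(2t),\qquad t>0 .
\end{equation}

To pass to the heat semigroup, let $R=(Y+1)\log2$. For $\lambda>R/t$ one has $\nep^{-2t\lambda}\le\nep^{-R}\,\nep^{-t\lambda}$, and therefore
$$
N(t)\le\nu([0,R/t])+\nep^{-R}N(t/2)\le\nu([0,R/t])+\frac12\,N(t).
$$
This gives the first of the inequalities
\begin{equation}\label{heatpoisson}
\frac12\,\nep^{-2R^2}\,\|\cP_tg\|_2^2\le\|\cH_{t^2}\,g\|_2^2\le\nep^{1/2}\,\|\cP_tg\|_2^2 ,
\end{equation}
and the second holds since $2a-2a^2\le1/2$ for real $a$. From \eqref{Ndoubling} and \eqref{heatpoisson} we obtain
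$$
\|\cH_tg\|_2\lesssim\|\cH_{4t}g\|_2\le\|\cH_{2t}g\|_2 ,
$$
with a constant depending only on $D$. Now let $g$ run through test densities whose supports shrink to a point $x$. Then $\|\cH_tg\|_2^2\to h_{2t}(x,x)$ for each $t$, and (ii) follows.

\bigskip

\noindent{\bf{Step 6.}} Fix $x\in M$ and $r>0$, and set $\phi=(1-d(x,\cdot)/r)_+$. This function has compact support and lies in the domain of $\cE$, with $|\nabla\phi|\le1/r$. Let $v$ be a test density with $\int v\,\phi\dm\ge3/4$, and consider $\gamma(t)=\int u_t\,\phi\dm$. Then $\gamma''(t)=\cE(u_t,\phi)$. By \eqref{riesznorm}, \eqref{Jeta} and \eqref{etabound},
$$
\int_t^{2t}|\gamma''(s)|\di s\le\frac1r\int_t^{2t}\sqrt{J(s)}\di s\le\frac{\sqrt{t\,\eta(t)}}r\le\frac{\sqrt D}r\,.
$$
Since $|\gamma'(r)|\le\|f_r\|_1\lesssim1/r$ by \eqref{maxnorm}, it follows that
$$
|\gamma'(t)|\lesssim\frac1r\,\Big(1+\log\frac rt\Big),\qquad0<t\le r .
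$$
Integrating from $0$, we find a constant $c\in(0,1)$, depending only on $D$, such that $\gamma(cr)\ge1/2$. The Cauchy--Schwarz inequality, \eqref{Ndoubling} and \eqref{heatpoisson} then give
$$
\frac14\le V(x,r)\,\|\cP_{cr}v\|_2^2\lesssim V(x,r)\,\|\cH_{r^2}v\|_2^2 .
$$
As the support of $v$ shrinks to $x$, the last factor tends to $h_{2r^2}(x,x)\le h_{r^2}(x,x)$. This is (iii), and Theorem \ref{t:general} is proved.

\section{Proof of Theorem \ref{t:groups}}\label{groups}

Let $e$ be the identity of the group. In a Cayley graph the edges join $x$ and $xs$, with $s$ in a finite symmetric generating set, so that in both settings $d$ and $\Delta$ are left-invariant. We assume \eqref{inclusion}, and so Theorem \ref{t:general} is at our disposal. There are two cases.

\bigskip

\noindent{\bf{Case I: unimodular group.}} This includes the finitely generated groups. Here $V(x,r)=V(r)$ and $h_t(x,x)$ do not depend on $x$, and it is enough to verify \eqref{due}.

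Let $g=h_t(\cdot,e)$, so that $\|g\|_1\le1$ and $\|g\|_2^2=h_{2t}(e,e)$. Since $g=\cH_{t/2}\,h_{t/2}(\cdot,e)$, the spectral theorem and Theorem \ref{t:general}(ii) give
\begin{equation}\label{energy}
\|\nabla g\|_2^2\le\frac1t\,h_t(e,e)\lesssim\frac1t\,\|g\|_2^2 .
\end{equation}
Consider the means
$$
g_r(x)=\frac1{V(r)}\int_{B(e,r)}g(xy)\dm(y).
$$
As $\mu$ is invariant on both sides, $\|g_r\|_1\le1$ and $\|g_r\|_\infty\le1/V(r)$, whence $\|g_r\|_2^2\le1/V(r)$. Integrating or summing along a shortest path from $e$ to $y$, we get $\|g(\cdot\,y)-g\|_2\lesssim d(e,y)\,\|\nabla g\|_2$. Thus \eqref{energy} implies
$$
\|g-g_r\|_2\lesssim\frac r{\sqrt t}\,\|g\|_2 .
$$
For $r=c\sqrt t$ with a small constant $c$, the left-hand side is at most $\|g\|_2/2$. We conclude that
\begin{equation}\label{upper}
h_{2t}(e,e)=\|g\|_2^2\le4\,\|g_r\|_2^2\le\frac4{V(c\sqrt t)}\,.
\end{equation}
Parts (ii) and (iii) of Theorem \ref{t:general} now show that
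$$
V(2r)\lesssim\frac1{h_{8r^2/c^2}(e,e)}\lesssim\frac1{h_{r^2}(e,e)}\lesssim V(r),\qquad r>0 .
$$
So $\mu$ is doubling, and the group has polynomial growth. A finitely generated group of polynomial growth is virtually nilpotent, by Gromov's theorem \cite{Gro}.

\bigskip

\noindent{\bf{Case II: nonunimodular Lie group.}} We show that this case cannot occur, because $u=\cP_1v$ has infinite entropy for every test density $v$. The constants may now depend on $v$.

Let $\delta$ be the modular function, normalized so that $\delta\dm$ is a left Haar measure. Then $\|v(x\,\cdot)\|_2=\delta(x)^{1/2}\,\|v\|_2$. Since $\cH_s$ commutes with left translations,
$$
\cH_sv(x)=\cH_s[v(x\,\cdot)](e)\le h_{2s}(e,e)^{1/2}\,\delta(x)^{1/2}\,\|v\|_2 .
$$
We have $h_{2s}(e,e)\lesssim1+s^{-k}$ for some $k$. This follows from Theorem \ref{t:general}(ii), and it holds on any Lie group by the local theory in \cite[Chapter V]{VSC}. From \eqref{subord} we get $u\lesssim\delta^{1/2}$. Let $\ell=\log\delta$ and $\ell_-=\max(-\ell,0)$. As $u$ is also bounded, we arrive at
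\begin{equation}\label{modular}
\log\frac1u\ge\frac12\,\ell_--C .
\end{equation}

We next determine the distribution of $\ell$ under the probability measure $u\dm$. Since $\ell$ is a nontrivial homomorphism into $\RR$, the derivatives $X_j\ell=\alpha_j$ are constants. They are not all $0$, for the $X_j$ generate the Lie algebra. For $\xi\in\RR$, the character $\chi=\nep^{i\xi\ell}$ satisfies $\Delta\chi=|\alpha|^2\xi^2\chi$. By left invariance $\cH_s\chi$ is a multiple of $\chi$, and the heat equation shows that the factor is $\nep^{-s|\alpha|^2\xi^2}$. Hence \eqref{subord} gives
$$
\int\nep^{i\xi\ell}\,u\dm=\nep^{-|\alpha||\xi|}\int\nep^{i\xi\ell}\,v\dm .
$$
The distribution of $\ell$ is thus the convolution of a Cauchy distribution and a probability measure with compact support. In particular $\int\ell_-\,u\dm=\infty$, and \eqref{modular} implies $S(u)=\infty$. This contradicts Theorem \ref{t:general}(i), and Theorem \ref{t:groups} is proved.

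\bigskip

\begin{remark}
The proof gives some more information. In Case I, Jensen's inequality and Theorem \ref{t:general}(i) show that $\|u_t\|_2^2\ge\nep^{-S(u_t)}\ge\nep^{-S(u_1)}\,t^{-D}$ for $t\ge1$. Since $\|\cH_{t^2}v\|_2^2\le h_{2t^2}(e,e)$, it follows from \eqref{heatpoisson} and \eqref{upper} that the degree of growth is at most $D=4(\kappa\Lambda+q)^2$. This bound is quadratic in the norm of the inclusion \eqref{inclusion}.

Step 1 of Section \ref{general} used only the fact that $f_0\in\HF$. So on any nonunimodular Lie group, in particular on $\RR^2\rtimes\RR^+$, each test density $v$ gives an explicit function $\Delta^{1/2}v\in\HR\cap\HM$ which is not in $\HF$ for any family $\cF$ with the maximal property.
\end{remark}

\begin{remark}
Theorem \ref{t:general} also rules out \eqref{inclusion}, for all families with the maximal property, in the other settings mentioned in the introduction.

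If the bottom of the spectrum of $\Delta$ is positive, then $h_t(x,x)$ decays exponentially in $t$, and (ii) fails. Bounded geometry is not needed for this. For the standard Gauss measure in $\RR^n$, Mehler's formula gives
$$
h_t(x,x)=(1-\nep^{-2t})^{-n/2}\exp\frac{|x|^2}{1+\nep^t}\,,
$$
and (ii) fails for $t=1$ as $|x|\to\infty$.

On a homogeneous tree of degree at least $3$ with the canonical flow, (i) fails. Indeed, $\log\mu(\{x\})$ is then a positive multiple of the level $\ell(x)$, and $u=\cP_1v$ is bounded and satisfies $u(x)\le1/\mu(\{x\})$. If $v$ is supported at a vertex of level $0$, the distribution of $\ell$ under $u\dm$ is symmetric, with characteristic function $\exp(-\sqrt{1-\cos\xi}\,)$. This function is not differentiable at $0$, so the positive part of $\ell$ has infinite mean and $S(u)=\infty$.
\end{remark}

\begin{remark}
Suppose that $\|\Delta\cH_s\|_{1\to1}\lesssim1/s$, as is the case on $\RR^2\rtimes\RR^+$ by the gradient estimate in \cite{HS}. Then $\HM$ may be replaced in both theorems by the smaller space defined by the heat maximal function. To see this, start from
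$$
\sup_{s>0}|\cH_sf_t|\le|f_t|+\int_0^\infty|\Delta\cH_sf_t|\di s .
$$
The formula \eqref{sqrt} for the square root gives $\|\Delta^{1/2}\cH_s\|_{1\to1}\lesssim s^{-1/2}$, and \eqref{maxnorm} gives $\|\Delta^{1/2}\cP_t\|_{1\to1}\lesssim1/t$. Hence $\|\Delta\cH_sf_t\|_1\lesssim\min(t^{-3},s^{-3/2})$. For $t=0$ we have in addition $\|\Delta\cH_sf_0\|_1\le\|\Delta^{1/2}\Delta v\|_1<\infty$. Thus \eqref{maxnorm} and \eqref{f0} hold for the heat maximal function, and the proofs go through unchanged.
\end{remark}

\end{document}
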